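\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{S^{n-1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Uin}{U_N^{\mathrm{in}}}
\newcommand{\Uout}{U_N^{\mathrm{out}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
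\numberwithin{equation}{section}

\title{Instability of affine maximal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In every dimension $n\geq 3$, we construct a locally strongly convex immersed hypersurface of $\R^{n+1}$ with zero affine mean curvature whose affine area has positive second variation in some compactly supported direction. This settles in the negative the case left open by Calabi's second variation theorem of 1982.
\end{abstract}
\maketitle

\section{Introduction}

Unless stated otherwise, $n\geq 3$. A locally strongly convex hypersurface of $\R^{n+1}$ is called \emph{affine maximal} if it is a critical point of the affine area $A$, that is, if its affine mean curvature vanishes. The name is due to Calabi \cite{Cal82}, who proved that the second variation of $A$ is negative when $n=2$ or when the hypersurface is a graph. Whether it is negative in general has remained open; see \cite[Sec.~3]{SXX26}.

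\begin{theorem}\label{thm:main}
For every $n\geq 3$, there exist a connected $n$-manifold $M$, a smooth locally strongly convex affine maximal immersion $x:M\to\R^{n+1}$, and a compactly supported variation $x_t$ of $x$ such that
\[
\frac{d^2}{dt^2}\Big|_{t=0}A(x_t)>0.
\]
Moreover, the second variation of $A$ at $x$ is positive definite on an infinite-dimensional space of compactly supported variations.
\end{theorem}

The construction starts from the lens bounded by two paraboloid caps. Along its equator the lens has a crease and a nonzero first variation. Stretching one cap while flattening the other increases the affine area (Lemma~\ref{lem:lens}). We concentrate both defects of the lens in exponentially thin tubes around a large number of great spheres of the equator, and we remove these tubes. The crease then turns into monodromy by commuting shears. An explicit planar model (Lemma~\ref{lem:model}) gives an approximate solution (Proposition~\ref{prop:approx}), which we correct to an exact one by an estimate in a space of Dini mean oscillation (Proposition~\ref{prop:perturb}). Cutting off the stretching variation near the tubes costs a fraction of the gain, and this fraction can be made arbitrarily close to $(n+2)/(2n)$. It is less than one precisely when $n>2$ (Proposition~\ref{prop:second}). The manifold $M$ is a component of an abelian covering on which the monodromy is trivial.

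Together with Calabi's result, Theorem~\ref{thm:main} determines the dimensions in which all affine maximal hypersurfaces are stable (Corollary~\ref{cor:dimension}). It also shows that a smooth critical point in the affine Plateau problem need not be a local maximizer (Corollary~\ref{cor:plateau}). Our examples have self-intersections, and we do not decide the question for hypersurfaces contained in the boundary of a convex body.

\section{Background}

Put $\theta=1/(n+2)$. An immersion $x:M\to\R^{n+1}$ is \emph{locally strongly convex} if its second fundamental form is definite. Its \emph{affine area} is $A(x)=\int_M\mathcal{K}^{\theta}\,d\mathcal{H}^n$, where $\mathcal{K}$ is the Gauss curvature. For a compactly supported variation, the integral is taken over a compact set containing the support. The graph of a convex function $v$ has affine area $\int(\det D^2v)^{\theta}$, and a linear map $\ell$ multiplies $A$ by $|\det\ell|^{n\theta}$. At a critical point, the second variation depends only on the normal speed.

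We write points of $\R^{n+1}$ as $(X,z)\in\R^n\times\R$. Let $\bar g$ and $\bar\nabla$ be the round metric and connection of $\Sn$. For a function $h(z,\nu)$ on an open subset of $\R\times\Sn$, set
\[
x[h]=(\bar\nabla h+h\nu,\,z),\qquad
\D h=(-h_{zz},\ \bar\nabla^2h+h\bar g).
\]
Thus $h(z,\cdot)$ is the support function of the slice at height $z$. A pair $(W,r)$ consisting of a number and a symmetric $2$-tensor on $\Sn$ is \emph{positive} if $W>0$ and $r>0$. In that case we put
\[
L(W,r)=W^{\theta}(\det r)^{1-\theta},\qquad\text{so that}\qquad
L'(W,r)=\bigl(\theta L/W,\ (1-\theta)Lr^{-1}\bigr).
\]
Suppose that $\D h=(W,r)$ is positive. The vector $\mathbf{n}=(\nu,-h_z)$ is normal to $x[h]$, the form $\ip{d\mathbf{n}}{dx[h]}$ equals $W\,dz^2+r$, and the area element is $|\mathbf{n}|\det r\,dz\,d\nu$. Hence $x[h]$ is locally strongly convex and
\[
A(x[h])=\int L(\D h)\,dz\,d\nu.
\]
For $a\in\R^n$, adding $z\ip{a}{\nu}$ to $h$ leaves $\D h$ unchanged and composes $x[h]$ with the unimodular \emph{shear} $T_a(X,z)=(X+za,z)$.

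Now let $\Sigma$ be a closed Riemannian $n$-manifold. Using an embedding of $\Sigma$ in a Euclidean space, we regard tensor fields as vector-valued functions. For such a field $H$ and a ball $B$, let $H_B$ be the mean of $H$ on $B$, and define
\begin{gather*}
\osc_BH=\Bigl(\frac1{|B|}\int_B|H-H_B|^2\Bigr)^{1/2},\qquad
\omega_H(t)=\sup\{\osc_BH: B\text{ has radius at most }t\},\\
\norm{H}_*=\norm{H}_{\infty}+\int_0^1\omega_H(t)\,\frac{dt}{t}.
\end{gather*}
The continuous fields with $\norm{H}_*<\infty$ form a Banach space. Since $2(\osc_BH)^2$ is the mean of $|H(p)-H(q)|^2$ over $B\times B$, we have
\begin{equation}\label{eq:algebra}
\norm{H_1\otimes H_2}_*\leq \norm{H_1}_*\norm{H_2}_*,\qquad
\omega_{\Phi(\cdot,H)}(t)\leq C\operatorname{Lip}(\Phi)\bigl(t+\omega_H(t)\bigr).
\end{equation}
If $\norm{H}_{\infty}\leq \alpha$ and the $C^{1/2}$ seminorm of $H$ is at most $b\geq\alpha$, then $\omega_H(t)\leq C\min\{\alpha,bt^{1/2}\}$. Therefore
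\begin{equation}\label{eq:log}
\norm{H}_*\leq C\alpha\bigl(1+\log(b/\alpha)\bigr).
\end{equation}

Write $J\phi=(\phi,\nabla\phi,\nabla^2\phi)$. A \emph{source} is a field $E=(E_0,E_1,E_2)$ of the same type as $J\phi$ with $E_0,E_1\in L^{2n}$ and $E_2\in C^{1/2}$. We set
\[
\norm{E}_{\circ}=\norm{E_0}_{L^{2n}}+\norm{E_1}_{L^{2n}}+\norm{E_2}_*.
\]
A field $\sa$ of symmetric endomorphisms of the space of jets is \emph{$K$-elliptic} if $\ip{\sa Y}{Y}\geq|Y|^2/K$ whenever $Y=(0,0,\xi\otimes\xi)$. We consider the equation
\begin{equation}\label{eq:linear}
\int_{\Sigma}\ip{\sa J\phi}{J\psi}=\int_{\Sigma}\ip{E}{J\psi}\qquad\text{for all }\psi\in C^{\infty}(\Sigma).
\end{equation}
We use two standard facts of elliptic theory; see \cite[Ch.~6]{Mor66}.
\begin{enumerate}
\item[(E1)] If $\sa\in C^{1/2}$ is $K$-elliptic, then the left side of \eqref{eq:linear} defines a Fredholm operator $H^2\to H^{-2}$ of index zero. If $E$ is a source, then every solution $\phi\in H^2$ lies in $C^{2,1/2}$.
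\item[(E2)] Let $\phi\in C^2$ be a weak solution, on an open set, of the Euler--Lagrange equation of a smooth Lagrangian $F(p,J\phi)$. If $-F''(p,J\phi)$ is $K$-elliptic, where primes denote derivatives in the jet variable, then $\phi$ is smooth.
\end{enumerate}
For (E2), the interior $W^{2,q}$ estimate applied to difference quotients gives $\phi\in W^{3,q}_{\mathrm{loc}}$ for all $q<\infty$, after which the Schauder estimates apply.

\section{Perturbations of a lens}

\subsection{The lens and its variations}

From now on,
\[
\Sigma=\{(X,z):2|z|=1-|X|^2\},
\]
with \emph{caps} $\Sigma^{\pm}=\Sigma\cap\{\pm z\geq0\}$, \emph{equator} $\Sigma_0=\Sigma\cap\{z=0\}$, and \emph{band} $\Sigma\cap\{|z|<1/4\}$. We make $\Sigma$ a smooth manifold by using $(z,\nu)$, where $\nu=X/|X|$, away from the two poles, and $X$ near them. Fix a smooth metric that is even in $z$ and equals $dz^2+\bar g$ on the band. Away from the poles, $\Sigma$ is parametrized by $x[h_0]$, where
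\[
h_0=\sqrt{1-2|z|},\qquad \D h_0=U_0:=(h_0^{-3},h_0\bar g)\quad(z\neq0).
\]
The field $U_0$ is Lipschitz on the band and equals $\one:=(1,\bar g)$ on $\Sigma_0$. Let $\hat h>0$ be a function on $\Sigma$ that is even in $z$, smooth on each cap, and equal to $h_0$ for $|z|\leq2/5$.

The first lemma extends the parametrization by $h$ over the poles. It is a relative form of the Legendrian neighborhood theorem; compare \cite[Secs.~2.3, 2.5]{Gei08}.

\begin{lemma}\label{lem:chart}
To every smooth $C^2$-small function $\phi$ on a cap one can assign a locally strongly convex immersion $x_{\phi}$ of that cap, with the following properties.
\begin{enumerate}
\item[(i)] The map $x_0$ is the inclusion, and $x_{\phi}=x[h_0+\phi]$ on the band.
\item[(ii)] The point $x_{\phi}(p)$ and the unit normal there are smooth functions of the $1$-jet of $\phi$ at $p$.
\item[(iii)] The normal speed of $x_{\phi+t\psi}$ is $\psi$ times a positive function. For $\phi=0$ and $t=0$, it equals that of the outward vertical displacement by $t\hat h\psi$.
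\item[(iv)] Every smooth deformation of the cap that keeps its boundary in $\{z=0\}$ has, for small times and up to reparametrization, the form $x_{\phi_t}$ with $\phi_t$ smooth in $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal{C}=\R^{n+1}\times S^n$ be the contact manifold of points with unit normals. Displacing the cap vertically outward by $\hat h\phi$ defines a contact embedding $\Psi$ of a neighborhood of the zero section of the $1$-jet bundle of the cap into $\mathcal{C}$. Over $|z|<2/5$, the formula $x[h_0+\phi]$ defines another one, $\Phi$. The contact germ $G=\Psi^{-1}\Phi$ over $0<|z|<2/5$ fixes the zero section pointwise.

Let $m_t$ be multiplication of $1$-jets by $t$. The contact maps $G_t=m_t^{-1}Gm_t$ extend smoothly to $t=0$. Since $\mathbf{n}=(\nu,\pm1/h_0)$, a horizontal displacement by $\psi$ and a vertical displacement by $h_0\psi$ have the same normal component. Hence $G_0$ is the identity. The contact Hamiltonian and the vector field of the isotopy $G_t$ both vanish on the zero section. This remains true after we multiply the Hamiltonian by a function of the base point that equals $1$ for $|z|\leq0.3$ and $0$ for $|z|\geq0.35$. The time-one map $\tilde G$ of the new Hamiltonian is therefore defined near the zero section. The contact embedding $\Psi\tilde G$ equals $\Phi$ over the band and extends by $\Psi$ over the pole.

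Define $x_{\phi}$ and its normal as the image of the $1$-jet of $\phi$ under this embedding. Then (i) and (ii) hold. Property (iii) holds because the normal speed is the value of the contact form on the velocity. Property (iv) holds because Legendrian submanifolds that are $C^1$-close to the zero section are $1$-jets of functions.
\end{proof}

Let $U$ be a field of pairs supported in $\{|z|\leq1/8\}$ such that $U_0+U$ is positive. Define
\[
\A_U(\phi)=\int_{\Sigma}F(U,J\phi),
\]
where $F(U,J\phi)=L(U_0+U+\D\phi)$ on the band, and $F$ is the affine area density of $x_{\phi}$ elsewhere. Thus $\A_0(\phi)$ is the total affine area of the two perturbed caps. The function $F$ is smooth in $(U,J\phi)$, and all its derivatives in these variables are Lipschitz in the base point.

For $\psi$ supported in an open cap, Lemma~\ref{lem:chart}(iii) and the formula for graphs give
\begin{equation}\label{eq:biharmonic}
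\A_0''(0)[\psi,\psi]=-\theta(1-\theta)\int\bigl(\Delta_X(\hat h\psi)\bigr)^2\,dX.
\end{equation}
For $\alpha_1,\alpha_2\in\R$ and a covector $\xi$ on $\Sn$, direct differentiation gives
\begin{equation}\label{eq:symbol}
\frac{d^2}{dt^2}\Big|_{t=0}L(W-t\alpha_1,\ r+t\alpha_2\,\xi\otimes\xi)
=-\theta(1-\theta)L\Bigl(\frac{\alpha_1}{W}+\alpha_2\,r^{-1}(\xi,\xi)\Bigr)^2.
\end{equation}
By \eqref{eq:biharmonic} and \eqref{eq:symbol}, the field $-F''(U,0)$ is $K$-elliptic, with $K$ uniform as long as $U_0+U$ stays in a compact set of positive pairs.

\begin{lemma}\label{lem:lens}
For all $\psi\in H^2(\Sigma)$,
\begin{equation}\label{eq:force}
\A_0'(0)[\psi]=2(1-\theta)\int_{\Sigma_0}\psi.
\end{equation}
For every $I<1$, there is $f\in C^{\infty}(\Sigma)$, vanishing near some point of $\Sigma_0$, such that
\begin{equation}\label{eq:gain}
\A_0''(0)[zf,zf]>4\theta(1-\theta)\,I\int_{\Sigma_0}f^2.
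\end{equation}
\end{lemma}

\begin{proof}
Paraboloids are affine maximal, so it suffices to prove \eqref{eq:force} for $\psi$ supported in the band. There $L'(U_0)=(\theta h_0^{n+1},(1-\theta)h_0^{n-3}\bar g)$. As distributions,
\[
-\partial_z^2(\theta h_0^{n+1})+(n-1)(1-\theta)h_0^{n-3}=2(1-\theta)\delta_0(z),
\]
which proves \eqref{eq:force}.

Multiply the $z$-coordinate of $\Sigma^{\pm}$ by $(1\mp t)^{-1}$. By Lemma~\ref{lem:chart}, the new caps are $x_{\phi_t}$, where $\phi_t=t\psi_0+\frac{t^2}{2}\psi_1+O(t^3)$ and $\psi_0=z/\hat h$. On the band, $\phi_t=\sqrt{1-2|z|+2tz}-h_0$, so $\psi_1=-z^2/h_0^3$. Thus $\psi_0,\psi_1\in H^2(\Sigma)$, and $\A_0'(0)[\psi_1]=0$ by \eqref{eq:force}. Each cap of $\Sigma$ has affine area $|\Sn|/n$. Therefore
\[
\A_0''(0)[\psi_0,\psi_0]
=\frac{|\Sn|}{n}\frac{d^2}{dt^2}\Big|_{t=0}\bigl((1-t)^{-n\theta}+(1+t)^{-n\theta}\bigr)
=4\theta(1-\theta)|\Sn|.
\]
Since $\partial_z\psi_0=1$ on $\Sigma_0$, the quadratic form $\A_0''(0)[\psi,\psi]-4\theta(1-\theta)I\int_{\Sigma_0}\psi_z^2$ is positive at $\psi_0$. This form is continuous on $H^2(\Sigma)$. As $\psi_0$ is odd in $z$, it is an $H^2$-limit of smooth odd functions, each of which has the form $zf$ with $f$ smooth. Finally, cutting off $f$ in a ball of radius $t$ centered on $\Sigma_0$ changes $zf$ by $O(t^{(n-2)/2})$ in $H^2$.
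\end{proof}

\subsection{A uniform linear estimate}

The next lemma follows Campanato's method, as used for coefficients of Dini mean oscillation in \cite{Li17,DK17}. We include the proof because the constant must be independent of the rate at which $\int_0^t\omega_{\sa}(t')\,dt'/t'$ tends to zero.

\begin{lemma}\label{lem:dini}
For every $K$ there is $c>0$ with the following property. Suppose that $\sa$ is $K$-elliptic, $\norm{\sa}_*\leq K$, and $\omega_{\sa}(t_0)+t_0\leq c$ for some $t_0>0$. Then every solution $\phi\in C^2(\Sigma)$ of \eqref{eq:linear} with a source $E$ satisfies
\[
\norm{J\phi}_*\leq C(K,t_0)\bigl(\norm{E}_{\circ}+\norm{\phi}_{C^1}\bigr).
\]
\end{lemma}

\begin{proof}
In this proof, $C$ depends only on $K$ and $\Sigma$. Put $H=J\phi$. Let $o(t)$ and $m(t)$ be the suprema of $\osc_BH$ and $|H_B|$ over the balls $B$ of radius $t$, and set
\[
\mu(t)=t\norm{H}_{\infty}+\omega_{E_2}(t)+t^{1/2}\norm{E}_{\circ}.
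\]
We work in normal coordinates on a ball $B$ of small radius $t$. This changes the oscillation of a field by a bounded factor and by at most $Ct$ times its supremum. Write
\[
\sa H=\sa_BH+(\sa-\sa_B)H_B+(\sa-\sa_B)(H-H_B).
\]
By the H\"older and John--Nirenberg inequalities, the last two terms have root mean square at most $C\omega_{\sa}(t)(m(t)+\omega_H(t))$ on $B$.

Let $\mathsf{b}$ be the constant principal part of $\sa_B$. For $\psi\in C_c^{\infty}(B)$, constants are orthogonal to $D^2\psi$, and the $L^2$-norms of $\psi$ and $D\psi$ are at most $Ct\norm{D^2\psi}_{L^2}$. The functions $\phi$ and $D\phi$ oscillate by at most $Ct\norm{H}_{\infty}$. The root mean squares of $E_0$ and $E_1$ are at most $Ct^{-1/2}\norm{E}_{\circ}$. Hence \eqref{eq:linear} gives
\[
\Bigl|\int_B\ip{\mathsf{b}D^2\phi}{D^2\psi}\Bigr|\leq Cq\,|B|^{1/2}\norm{D^2\psi}_{L^2},
\qquad q=\omega_{\sa}(t)\bigl(m(t)+\omega_H(t)\bigr)+\mu(t).
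\]
By Plancherel's theorem, $\mathsf{b}$ is coercive on $H^2_0(B)$. So $\phi=v+\tilde v$, where $v\in H_0^2(B)$ satisfies $\norm{D^2v}_{L^2}\leq Cq|B|^{1/2}$ and $\tilde v$ solves the homogeneous equation with coefficients $\mathsf{b}$. By interior estimates, $\osc_{\gamma B}D^2\tilde v\leq C\gamma\osc_BD^2\tilde v$ for $0<\gamma\leq1/2$. Fixing $\gamma=\gamma(K)$ small, we obtain
\begin{equation}\label{eq:rec1}
o(\gamma t)\leq\tfrac12o(t)+C\omega_{\sa}(t)\bigl(m(t)+\omega_H(t)\bigr)+C\mu(t),
\qquad m(\gamma t)\leq m(t)+C_1o(t),
\end{equation}
the second inequality being elementary. Taking suprema over smaller radii gives
\begin{equation}\label{eq:rec2}
\omega_H(\gamma t)\leq\tfrac12\omega_H(t)+C\omega_{\sa}(t)\norm{H}_{\infty}+C\mu(t).
\end{equation}

Let $t_1=\gamma^jt_0$. Iterating \eqref{eq:rec2} yields $\omega_H(t_1)\leq C(2^{-j}+c)\norm{H}_{\infty}+C\norm{E}_{\circ}$. By \eqref{eq:rec1}, the function $Y(t)=m(t)+2C_1o(t)+\omega_H(t_1)$ satisfies
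\[
Y(\gamma t)\leq\bigl(1+C\omega_{\sa}(t)\bigr)Y(t)+C\mu(t)\qquad(t\leq t_1).
\]
Moreover, $\sum_i\omega_{\sa}(\gamma^it_1)\leq C$ and $\sum_i\mu(\gamma^it_1)\leq C(c\norm{H}_{\infty}+\norm{E}_{\circ})$. Since $m(t)\to\norm{H}_{\infty}$ as $t\to0$, it follows that
\[
\norm{H}_{\infty}\leq Cm(t_1)+C(2^{-j}+c)\norm{H}_{\infty}+C\norm{E}_{\circ}.
\]
Choose $j$ and $c$ so that the middle term can be absorbed. Integration by parts gives $m(t_1)\leq C\norm{\phi}_{C^1}/t_1$, which proves the required bound for $\norm{H}_{\infty}$. Summing \eqref{eq:rec2} over $t=\gamma^it_0$ completes the proof.
\end{proof}

\subsection{Correction of approximate solutions}

We call a sequence of fields of pairs $U_N\in C^{1/2}$ \emph{admissible} if the $U_N$ are supported in $\{|z|\leq1/8\}$, the values of $U_0+U_N$ on the band lie in a fixed compact set of positive pairs, and
\[
\sup_N\norm{U_N}_*<\infty,\qquad \omega_{U_N}(1)+\norm{U_N}_{L^2}\to0.
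\]
We do not assume that $U_N\to0$ uniformly.

\begin{proposition}\label{prop:perturb}
Let $(U_N)$ be admissible, let $E_N$ be sources with $\norm{E_N}_{\circ}\to0$, and let $O\subseteq\Sigma$ be an open ball centered on $\Sigma_0$. For large $N$, there are $\phi_N\in C^2(\Sigma)$ with $\norm{\phi_N}_{C^2}\to0$ such that
\[
\A_{U_N}'(\phi_N)[\psi]=\A_{U_N}'(0)[\psi]-\int_{\Sigma}\ip{E_N}{J\psi}
\]
for every smooth $\psi$ that vanishes on $O$.
\end{proposition}

\begin{proof}
Put $\sa_N=-F''(U_N,0)$ and $\sa_{\infty}=-F''(0,0)$, and let $\mathcal{L}_N,\mathcal{L}_{\infty}:H^2\to H^{-2}$ be the corresponding operators. Then $\sa_N\to\sa_{\infty}$ in $L^2$. By \eqref{eq:algebra}, Lemma~\ref{lem:dini} applies to $\sa_N$ for large $N$, with $K$ and $t_0$ independent of $N$.

Let $\mathsf{P}$ be the $L^2$-projection onto the finite-dimensional kernel of $\mathcal{L}_{\infty}$. Choose $0\leq\beta_O\in C_c^{\infty}(O)$ that is positive at the center of $O$, and set $\mathcal{R}\phi=\beta_O\mathsf{P}\phi$. We claim that $\mathcal{L}_{\infty}+\mathcal{R}$ is injective. If $(\mathcal{L}_{\infty}+\mathcal{R})\phi=0$, then pairing with $\mathsf{P}\phi$ shows that $\mathsf{P}\phi$ vanishes on an open subset of each cap. By \eqref{eq:biharmonic}, $\hat h\mathsf{P}\phi$ is biharmonic, and hence real analytic, on each open cap. Thus $\mathsf{P}\phi=0$. It follows that $\mathcal{L}_{\infty}\phi=0$, and so $\phi=\mathsf{P}\phi=0$.

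Next we claim that, for large $N$ and every source $E$, each solution of $(\mathcal{L}_N+\mathcal{R})\phi=E$ satisfies
\begin{equation}\label{eq:inverse}
\norm{J\phi}_*\leq C\norm{E}_{\circ}.
\end{equation}
By (E1), the left side is finite. If the claim fails, then along a subsequence there are solutions with $\norm{J\phi}_*=1$ whose sources tend to zero. By Lemma~\ref{lem:dini}, their $C^1$-norms are bounded below. A further subsequence converges in $C^1$ and weakly in $H^2$ to a nonzero element of the kernel of $\mathcal{L}_{\infty}+\mathcal{R}$, a contradiction. By \eqref{eq:inverse} and (E1), the operator $\mathcal{L}_N+\mathcal{R}$ is invertible, and its inverse maps sources into $C^{2,1/2}$.

Put $\mathcal{N}(\phi)=F'(U_N,J\phi)-F'(U_N,0)+\sa_NJ\phi$. When $\norm{J\phi}_*$ and $\norm{J\tilde\phi}_*$ are small, Taylor's formula and \eqref{eq:algebra} give
\[
\norm{\mathcal{N}(\phi)-\mathcal{N}(\tilde\phi)}_*\leq C\bigl(\norm{J\phi}_*+\norm{J\tilde\phi}_*\bigr)\norm{J(\phi-\tilde\phi)}_*,
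\]
with $C$ independent of $N$. Consider the iterates of
\[
\phi\mapsto(\mathcal{L}_N+\mathcal{R})^{-1}\bigl(E_N+\mathcal{N}(\phi)\bigr),
\]
starting at $0$. For large $N$, they lie in $C^{2,1/2}$ and converge in the norm $\norm{J\cdot}_*$ to a function $\phi_N\in C^2$ with $\norm{J\phi_N}_*\leq C\norm{E_N}_{\circ}$. It satisfies $(\mathcal{L}_N+\mathcal{R})\phi_N=E_N+\mathcal{N}(\phi_N)$. Since $\mathcal{R}\phi_N$ is supported in $O$, this is the assertion.
\end{proof}

\section{Concentration in thin tubes}

\subsection{The planar model}

For $s\geq0$, define
\begin{gather*}
\lambda=\Bigl(1+\frac{ns}{2}\Bigr)^{\frac{2(n+2)}{n}},\qquad
W=\frac{1+(n-1)s}{\sqrt{\lambda}},\qquad V=\lambda W,\\
\sigma=\theta\lambda^{1-\theta},\qquad \tau=(1-\theta)\lambda^{-\theta}.
\end{gather*}
Then $\theta\lambda'=\lambda^{\theta+1/2}$, and therefore
\begin{equation}\label{eq:ode}
\begin{aligned}
W'&=\frac{n-1}{\sqrt\lambda}-\frac{W\lambda'}{2\lambda},&\qquad
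V'&=(n-1)\sqrt\lambda+\frac{W\lambda'}{2},\\
\sigma'&=(1-\theta)\sqrt\lambda,&
\tau'&=-\frac{1-\theta}{\sqrt\lambda}.
\end{aligned}
\end{equation}
The substitution $v=1+ns/2$ gives the identity on which the theorem rests:
\begin{equation}\label{eq:threshold}
\int_0^{\infty}\frac{1+(n-1)s}{\lambda^{1-\theta}}\,ds
=\frac2n\int_1^{\infty}\Bigl(1+\frac{2(n-1)}{n}(v-1)\Bigr)v^{-2-\frac2n}\,dv
=\frac{2n}{n+2}>1.
\end{equation}
Consequently, there are $s_*>0$ and a smooth function $\eta$, equal to $1$ near $0$ and to $0$ on a neighborhood of $[s_*,\infty)$, such that
\begin{equation}\label{eq:I}
I:=\int_0^{\infty}\frac{\lambda^{1-\theta}}{1+(n-1)s}\,\eta'(s)^2\,ds<1.
\end{equation}
Indeed, take $-\eta'$ proportional to the first integrand in \eqref{eq:threshold} times a cutoff function. As the cutoff increases to one, $I$ tends to $(n+2)/(2n)$.

We fix $\eta$ and $s_*$. We then fix $f$ as in Lemma~\ref{lem:lens} for this value of $I$, and a small ball $O$ centered on $\Sigma_0$ whose closure is disjoint from $\supp f$. From now on, constants may depend on these choices, but not on the large integer $N$. Put
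\[
p_0=\frac{|S^{n-2}|}{|\Sn|},\qquad \eps=\frac{1}{\pi p_0N},\qquad
\delta=N^{-3},\qquad R=N^{-6},\qquad \rho_*=Re^{-s_*/\eps}.
\]

On the $(z,y)$-plane, let $\rho=\sqrt{z^2+y^2}$. For fixed $s$, put $\zeta=|z|+i\sqrt{\lambda}\,y$ and
\[
\Theta=\operatorname{Re}(\zeta^2\log\zeta)
=(z^2-\lambda y^2)\log|\zeta|+2\sqrt\lambda\,zy\arctan\frac{z}{\sqrt\lambda\,y}-\pi\sqrt\lambda\,|zy|.
\]
The first expression shows that $\Theta$ is smooth on each closed half-plane $\pm z\geq0$ away from the origin. The second, valid for $y\neq0$, exhibits its crease along $z=0$. With $\ell=\log|\zeta|+3/2$, we have, for $z\neq0$,
\begin{equation}\label{eq:Theta}
\Theta_{zz}=2\ell,\qquad\Theta_{yy}=-2\lambda\ell,\qquad
(\lambda\partial_z^2+\partial_y^2)\bigl(|\zeta|^2(\ell-1)\bigr)=4\lambda\ell.
\end{equation}
Define
\begin{align*}
Q_s^u&=\tfrac12(-Wz^2+Vy^2),&
G_s^u&=\frac{n-1}{2\sqrt\lambda}\,\Theta-\frac{W\lambda'}{4\lambda}|\zeta|^2(\ell-1),\\
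Q_s^k&=\tfrac12(\tau z^2+\sigma y^2),&
G_s^k&=\frac{1-\theta}{2\sqrt\lambda}\,\Theta.
\end{align*}
For either superscript, \eqref{eq:ode} says precisely that
\begin{equation}\label{eq:g}
g_s=G_s+(\partial_sQ_s)\log\rho
\end{equation}
is homogeneous of degree two in $(z,y)$.

We now let $s$ depend on $\rho$. Choose a smooth nonincreasing function $s(\rho)$ that vanishes for $\rho\geq R$, equals $\eps\log(R/\rho)$ for $\rho_*/2\leq\rho\leq R/2$, is constant for $\rho\leq\rho_*/4$, and satisfies $|s^{(j)}(\rho)|\leq C_j\eps\rho^{-j}$ for $j\geq1$. Set
\[
u=Q^u_{s(\rho)}-Q^u_0+\eps g^u_{s(\rho)},\qquad
k=Q^k_{s(\rho)}-Q^k_0+\eps g^k_{s(\rho)}.
\]
The function $u$ will be added to $h_0$, while $k$ is a potential for the resulting change of $L'$. For $\rho\geq R$, we have $u=\eps g_0^u$ and $k=\eps g_0^k$.

\begin{lemma}\label{lem:model}
The functions $u$ and $k$ have the following properties. In \textup{(ii)--(iv)}, derivatives are taken pointwise on $\{z\neq0\}$.
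\begin{enumerate}
\item[(i)] The functions $u+\frac{\pi}{2}(n-1)\eps|zy|$ and $k+\frac{\pi}{2}(1-\theta)\eps|zy|$ are smooth on $\{y\neq0\}$.
\item[(ii)] We have $1-u_{zz}=W(s)+O(\eps)$ and $1+u_{yy}=V(s)+O(\eps)$. The derivatives of $u$ and $k$ of order $j\leq2$ are $O(\rho^{2-j})$, and those of order three are $O(\eps/\rho)$. For $\rho\geq R/2$, the second derivatives are $O(\eps)$.
\item[(iii)] For $\rho_*/2\leq\rho\leq R/2$, the ratio $\tilde\lambda=(1+u_{yy})/(1-u_{zz})$ satisfies
\[
\theta(\tilde\lambda^{1-\theta}-1)=k_{yy}+O(\eps^2),\qquad
(1-\theta)(\tilde\lambda^{-\theta}-1)=k_{zz}+O(\eps^2).
\]
\item[(iv)] Write $[v,\varphi]=v_{zz}\varphi_{yy}-v_{yy}\varphi_{zz}$. For $\varphi\in C_c^{\infty}(\R^2)$, we have $\int[g_0^k,\varphi]=2\pi(1-\theta)\varphi(0)$. If $\varphi$ vanishes near the origin, then $\int[k,\varphi]=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because the coefficient of $|zy|$ in $G_s$ does not depend on $s$. Part (ii) follows from homogeneity and the bounds on the derivatives of $s(\rho)$, together with $s=O(\eps)$ for $\rho\geq R/2$.

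For (iii), fix a radius $\hat\rho$ in the open interval, put $\hat s=s(\hat\rho)$, and let $P=Q_{s(\rho)}+\eps g_{s(\rho)}$, with either superscript. By \eqref{eq:g}, for $\mathbf{x}$ near the unit circle,
\begin{equation}\label{eq:rescale}
\hat\rho^{-2}P(\hat\rho\mathbf{x})
=Q_{\hat s-\eps\log|\mathbf{x}|}(\mathbf{x})+\eps g_{\hat s-\eps\log|\mathbf{x}|}(\mathbf{x})
=Q_{\hat s}(\mathbf{x})+\eps G_{\hat s}(\mathbf{x})+O(\eps^2).
\end{equation}
The error is $O(\eps^2)$ in $C^2$ on each side of $z=0$. We differentiate twice at a point of the unit circle, where $\ell$ is bounded. By \eqref{eq:Theta} and \eqref{eq:ode},
\begin{gather*}
\tilde\lambda=\lambda+\frac{\eps}{W}(\lambda\partial_z^2+\partial_y^2)G^u_{\hat s}+O(\eps^2)=\lambda-\eps\ell\lambda'+O(\eps^2),\\
\theta+k_{yy}=\sigma-\eps\ell\sigma'+O(\eps^2),\qquad
1-\theta+k_{zz}=\tau-\eps\ell\tau'+O(\eps^2).
\end{gather*}
Since $\sigma=\theta\lambda^{1-\theta}$ and $\tau=(1-\theta)\lambda^{-\theta}$, the chain rule proves (iii).

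For (iv), put $g=g_0^k$. The distributional derivative $\partial_y^2g$ equals $g_{yy}$, while
\[
\partial_z^2g=g_{zz}-\pi(1-\theta)|y|\delta_0(z).
\]
Distributional derivatives commute, so
\[
\int[g,\varphi]=\pi(1-\theta)\int_{\R}|y|\,\varphi_{yy}(0,y)\,dy=2\pi(1-\theta)\varphi(0).
\]
Near any point other than the origin, $k$ differs from a smooth function by a constant multiple of $|z|y$, which does not affect $[k,\varphi]$. The last assertion follows by a partition of unity and integration by parts.
\end{proof}

\subsection{Placement of the tubes}

Fix a smooth $\kappa:[0,\infty)\to[0,1]$ with $\kappa=1$ on $[0,1]$ and $\kappa=0$ on $[2,\infty)$, and put $\beta(t)=\kappa(16|t|)$. For $e\in\Sn$, define on the band
\[
y_e=\ip{e}{\nu},\qquad \rho_e=\sqrt{z^2+y_e^2},\qquad
\Gamma_e=\{\rho_e=0\},\qquad \kappa_e=\kappa(\rho_e/R).
\]
Near the great sphere $\Gamma_e\subseteq\Sigma_0$, we use coordinates $(z,y,\xi)$, where $\xi\in\Gamma_e$ and $\nu=ye+\sqrt{1-y^2}\,\xi$. Let $\E$ denote the average over $e\in\Sn$. Then
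\begin{equation}\label{eq:averages}
\E|y_e|=\frac{2p_0}{n-1},\qquad \E\int_{\Gamma_e}\psi=p_0\int_{\Sigma_0}\psi.
\end{equation}

Define a field of pairs $Y_e$ and a field of jets $S_e$, for $z\neq0$, by
\[
Y_e=\D\bigl(\beta(z)g_0^u(z,y_e)\bigr),\qquad
\ip{S_e}{J\psi}\,dz\,d\nu=[g_0^k,\beta(\rho)\psi]\,dz\,dy\,d\xi.
\]
The crease terms contribute to neither field, since $\D(zy_e)=0$ and $[zy,\cdot]=0$. Hence both fields extend smoothly to $\Sigma\setminus\Gamma_e$. They are bounded and supported in $\{|z|\leq1/8\}$, and their gradients are $O(1/\rho_e)$. By Lemma~\ref{lem:model}(iv), \eqref{eq:averages}, and \eqref{eq:force},
\begin{equation}\label{eq:force-average}
\A_0'(0)[\psi]=N\eps\int_{\Sigma}\ip{\E S_e}{J\psi}.
\end{equation}
Given vectors $e_1,\ldots,e_N$, we abbreviate the subscript $e_i$ to $i$.

\begin{lemma}\label{lem:sample}
For large $N$, one can choose $e_1,\ldots,e_N\in\Sn$ with $|e_i\pm e_j|\geq N^{-2}$ for $i\neq j$ so that, as $N\to\infty$,
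\begin{equation}\label{eq:lln}
\frac1N\sum_i\int_{\Gamma_i}f^2\to p_0\int_{\Sigma_0}f^2,
\end{equation}
and the fields
\[
\Uout=\eps\sum_i\bigl((1-\kappa_i)Y_i-\E Y_e\bigr),\qquad
S_N^{\mathrm{out}}=\eps\sum_i\bigl((1-\kappa_i)S_i-\E S_e\bigr)
\]
belong to $C^{1/2}$ and tend to zero in the norm $\norm{\cdot}_*$.
\end{lemma}

\begin{proof}
Choose the $e_i$ independently and uniformly. The separation fails with probability $O(N^{2-2(n-1)})=o(1)$, and \eqref{eq:lln} holds in probability. The two fields are treated in the same way, so we consider only the first.

The fields $(1-\kappa_e)Y_e$ are bounded and have Lipschitz constant $O(N^6)$. Apply Hoeffding's inequality at the $O(N^{7n})$ points of an $N^{-7}$-net. With probability tending to one, the mean of $(1-\kappa_i)Y_i$ over $i$ is everywhere within $CN^{-1/3}$ of its expectation. Since $|\E(\kappa_eY_e)|\leq CR$, we obtain $\norm{\Uout}_{\infty}\leq CN^{-1/3}$.

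If $p,q$ are points of the band at distance $t$, then
\[
|Y_e(p)-Y_e(q)|\leq C\min\{1,t/\rho_e(p)\}\leq Ct^{1/2}|y_e(p)|^{-1/2}.
\]
As $\E|y_e|^{-1/2}<\infty$, it follows that $\E Y_e\in C^{1/2}$. The $C^{1/2}$ seminorm of $\Uout$ is therefore $O(N^6)$, and \eqref{eq:log} gives $\norm{\Uout}_*\leq CN^{-1/3}\log N$.
\end{proof}

Fix such vectors, and let $Z=\bigcup_{i\neq j}(\Gamma_i\cap\Gamma_j)$. This is a union of fewer than $N^2$ spheres of codimension three in $\Sigma$. Choose a smooth $\chi:\Sigma\to[0,1]$ that vanishes within distance $\delta$ of $Z$, equals one beyond distance $2\delta$, and satisfies $|\nabla\chi|\leq C/\delta$. By the separation of the $e_i$, a point with $\rho_i,\rho_j\leq t$ for some $i\neq j$ lies within $CN^2t$ of $Z$. Hence there is $c_0>0$ such that
\begin{equation}\label{eq:disjoint}
\begin{gathered}
\text{a ball of radius at most $c_0N^{-5}$ that meets $\supp\chi$}\\
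\text{meets at most one of the sets $\{\rho_i\leq2R\}$.}
\end{gathered}
\end{equation}

Write $u_i=u(z,y_i)$, so that
\begin{equation}\label{eq:Du}
\D u_i=\bigl(-u_{zz},\ u_{yy}\,dy_i\otimes dy_i+(u-yu_y)\bar g\bigr).
\end{equation}
By Lemma~\ref{lem:model}(i), this field extends smoothly across $\Sigma_0\setminus\Gamma_i$. With $s=s(\rho_i)$, put
\[
\bar c_i=\bigl(W(s)-1,\ (V(s)-1)\,dy_i\otimes dy_i\bigr),\qquad
c_i=\bar c_i+\bigl(1-\kappa(4\rho_i/\rho_*)\bigr)(\kappa_i\D u_i-\bar c_i).
\]
The field $c_i$ is supported in $\{\rho_i\leq2R\}$ and equals $\kappa_i\D u_i$ for $\rho_i\geq\rho_*/2$. By Lemma~\ref{lem:model}(ii),
\begin{equation}\label{eq:core}
|c_i-\bar c_i|\leq C\eps,\qquad |\nabla c_i|\leq\frac{C\eps}{\max\{\rho_i,\rho_*\}}.
\end{equation}
Finally, define
\begin{gather*}
\Uin=\chi\sum_ic_i,\qquad U_N=\Uin+\Uout,\\
M_N=\Sigma\setminus\Bigl(\overline{O}\cup\{\dist(\cdot,Z)\leq2\delta\}\cup\bigcup_i\{\rho_i\leq\rho_*\}\Bigr).
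\end{gather*}

\begin{lemma}\label{lem:admissible}
For large $N$, the fields $U_N$ form an admissible sequence. On the part of $M_N$ in the band, the function
\[
h_N=h_0+\beta(z)\Bigl(\sum_iu_i-N\eps\,\E g_0^u(z,y_e)\Bigr)
\]
satisfies $\D h_N=U_0+U_N$ for $z\neq0$. Near each point $(0,\nu_0)\in M_N$, the function $h_N+|z|\ip{a(\nu_0)}{\nu}$ is $C^2$, where
\[
a(\nu_0)=\frac{\pi}{2}(n-1)\eps\sum_i\operatorname{sgn}\ip{e_i}{\nu_0}\,e_i.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:disjoint} and \eqref{eq:core}, each value of $U_0+U_N$ is within $o(1)$ of a value of $U_0$ or of a convex combination of $\one$ and $\one+\bar c_i$. These lie in a fixed compact set of positive pairs.

On a ball of radius $t$, the mean of $t|\nabla c_i|$ is $O(\eps)$, because $\Gamma_i$ has codimension two. The Poincar\'e and John--Nirenberg inequalities give $\omega_{c_i}\leq C\eps$. In view of \eqref{eq:disjoint} and \eqref{eq:core},
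\[
\omega_{\Uin}(t)\leq Ct/\delta+C\eps\min\{1,t/\rho_*\}\qquad(t\leq c_0N^{-5}).
\]
In a ball of radius $t\geq c_0N^{-5}$, the support of $\Uin$ occupies a fraction at most $CNR^2/t^2\leq C/N$ of the volume. Therefore $\omega_{\Uin}(1)+\norm{\Uin}_{L^2}\leq CN^{-1/2}$, and
\[
\norm{\Uin}_*\leq C+C\eps\log(1/\rho_*)+CN^{-1/2}\log N\leq C.
\]
Together with Lemma~\ref{lem:sample}, this proves admissibility.

The formula for $\D h_N$ follows from $\D(\beta u_i)=\kappa_i\D u_i+\eps(1-\kappa_i)Y_i$. By Lemma~\ref{lem:model}(i), the function $\sum_iu_i+|z|\ip{a(\nu_0)}{\nu}$ is smooth near $(0,\nu_0)$. The remaining part $h_0-N\eps\,\E g_0^u(z,y_e)$ is an even function of $z$ alone. By dominated convergence, it is $C^2$ on $[0,1/4)$. By \eqref{eq:averages}, its right derivative at $0$ is
\[
-1+\frac{\pi}{2}(n-1)N\eps\,\E|y_e|=0.
\]
Hence it is $C^2$ across $z=0$.
\end{proof}

\subsection{The first variation}

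\begin{proposition}\label{prop:approx}
There are sources $E_N$ with $\norm{E_N}_{\circ}\to0$ such that
\[
\A_{U_N}'(0)[\psi]=\int_{\Sigma}\ip{E_N}{J\psi}\qquad\text{for all }\psi\in C_c^{\infty}(M_N).
\]
\end{proposition}

\begin{proof}
For sequences of functionals on $C_c^{\infty}(M_N)$, we write $\simeq$ if their difference is represented by sources whose norms tend to zero. We have
\[
\A_{U_N}'(0)[\psi]=\A_0'(0)[\psi]+\int\ip{L'(U_0+U_N)-L'(U_0)}{\D\psi}.
\]
By \eqref{eq:algebra} and Lemma~\ref{lem:sample}, we may replace $U_N$ by $\Uin$ in the integral, up to $\simeq$. The integrand then vanishes for $|z|\geq2R$. So it is unchanged if we replace $U_0$ by $\one+\kappa(|z|/2R)(U_0-\one)$. By \eqref{eq:log}, this field differs from $\one$ by $o(1)$ in the norm $\norm{\cdot}_*$. Using \eqref{eq:algebra}, \eqref{eq:disjoint}, and $\chi=1$ on $M_N$, we obtain
\begin{equation}\label{eq:reduction}
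\A_{U_N}'(0)[\psi]\simeq\A_0'(0)[\psi]+\sum_i\int\ip{L'(\one+c_i)-L'(\one)}{\D\psi}.
\end{equation}

Fix $i$ and use the coordinates $(z,y,\xi)$. The field $c_i$ is invariant under the rotations that fix $e_i$. Hence, for $\rho\geq\rho_*/2$, we can write
\begin{multline*}
\ip{L'(\one+c_i)-L'(\one)}{\D\psi}\,dz\,d\nu
=\kappa_i[k,\psi]\,dz\,dy\,d\xi\\
+\bigl(\alpha_1\psi_{zz}+\alpha_2\psi_{yy}+\alpha_3\Delta_{\xi}\psi+\alpha_4\psi_y+\alpha_5\psi\bigr)\,dz\,d\nu,
\end{multline*}
where the $\alpha_j$ are uniformly bounded functions of $(z,y)$ that vanish for $\rho\geq2R$. By Lemma~\ref{lem:model}(ii), the gradients of $\alpha_1$ and $\alpha_2$ are $O(1/\rho)$, and $\alpha_1,\alpha_2=O(\eps)$ for $\rho\geq R/2$.

For $\rho\leq R/2$, formula \eqref{eq:Du} shows that, up to errors $O(R^2)$, the tensor part of $\one+c_i$ has eigenvalue $1+u_{yy}$ in the $y$-direction and eigenvalue $1$ in the other directions. Up to such errors, the scalar part and the $yy$-component of $L'(\one+c_i)$ are therefore $\theta\tilde\lambda^{1-\theta}$ and $(1-\theta)\tilde\lambda^{-\theta}$. Also, $d\nu=(1+O(R^2))\,dy\,d\xi$. By Lemma~\ref{lem:model}(iii), we conclude that $\alpha_1,\alpha_2=O(\eps^2)$ for $\rho\leq R/2$.

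The term with $\alpha_3$ integrates to zero in $\xi$. We multiply the other $\alpha_j$ by $\chi\cdot(1-\kappa(2\rho_i/\rho_*))$, which equals one on $M_N$. By \eqref{eq:disjoint}, the resulting coefficients have disjoint supports for different $i$. After summation over $i$, the terms of order at most one in $\psi$ have bounded coefficients supported in a set of measure $O(NR^2)$. These coefficients tend to zero in $L^{2n}$.

We split the second-order coefficients into two parts with the cutoff $\kappa(4\rho_i/R)$. The inner part has size $O(\eps^2)$ and Lipschitz constant $O(1/\rho_*)$. The outer part has size $O(\eps)$ and Lipschitz constant $O(1/R)$. By \eqref{eq:log}, the sum of their $\norm{\cdot}_*$-norms is at most
\[
C\eps^2\bigl(s_*/\eps+\log N\bigr)+C\eps\log N\to0.
\]
Thus the sum in \eqref{eq:reduction} is $\simeq\sum_i\int\kappa_i[k,\psi]\,dz\,dy\,d\xi$.

Since $\psi$ vanishes near $\Gamma_i$, and $k=\eps g_0^k$ where $\kappa_i\neq1$, Lemma~\ref{lem:model}(iv) gives
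\[
0=\int[k,\beta(\rho)\psi]\,dz\,dy\,d\xi
=\int\kappa_i[k,\psi]\,dz\,dy\,d\xi+\eps\int_{\Sigma}(1-\kappa_i)\ip{S_i}{J\psi}.
\]
Combining this with \eqref{eq:reduction} and \eqref{eq:force-average}, we arrive at
\[
\A_{U_N}'(0)[\psi]\simeq-\int_{\Sigma}\ip{S_N^{\mathrm{out}}}{J\psi}.
\]
Lemma~\ref{lem:sample} completes the proof.
\end{proof}

\section{The second variation}

By Lemma~\ref{lem:admissible} and Propositions~\ref{prop:perturb} and~\ref{prop:approx}, for large $N$ there are $\phi_N\in C^2(\Sigma)$ such that
\begin{equation}\label{eq:exact}
\norm{\phi_N}_{C^2}\to0,\qquad
\A_{U_N}'(\phi_N)[\psi]=0\quad\text{for all }\psi\in C_c^{\infty}(M_N).
\end{equation}

\begin{proposition}\label{prop:second}
For large $N$, there is $\psi_N\in C_c^{\infty}(M_N)$ with $\A_{U_N}''(\phi_N)[\psi_N,\psi_N]>0$.
\end{proposition}

\begin{proof}
On the $(z,y)$-plane, with $s=s(\rho)$ and $|\zeta|^2=z^2+\lambda(s)y^2$, define
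\[
w=z\bigl(\eta(s)-1\bigr)-\eps\eta'(s)\,z\log\frac{|\zeta|}{\rho}.
\]
For large $N$, this function is smooth, vanishes for $\rho\geq R/2$, and equals $-z$ for $\rho\leq2\rho_*$. It satisfies $|w|\leq C|z|$, $|Dw|\leq C$, and $|D^2w|\leq C\eps/\rho$. As in \eqref{eq:rescale}, the rescaled function $\hat\rho^{-1}w(\hat\rho\,\cdot)$ equals
\[
z\bigl(\eta(\hat s)-1\bigr)-\eps\eta'(\hat s)\,z\log|\zeta|+O(\eps^2)
\]
in $C^2$ near the unit circle, with $\lambda$ frozen at $\hat s$. Hence
\[
w_{zz}+\lambda^{-1}w_{yy}=-\frac{2\eps\eta'(s)z}{z^2+\lambda y^2}+O(\eps^2/\rho).
\]
We integrate in polar coordinates, using $|ds|=\eps\,d\rho/\rho$ and
\[
\int_0^{2\pi}\frac{\cos^2t\,dt}{(\cos^2t+\lambda\sin^2t)^2}=\frac{\pi}{\sqrt\lambda}.
\]
Since $W\sqrt\lambda=1+(n-1)s$, the definition \eqref{eq:I} of $I$ gives
\begin{equation}\label{eq:cost}
\int_{\R^2}\frac{\lambda^{1-\theta}}{W}\bigl(w_{zz}+\lambda^{-1}w_{yy}\bigr)^2=4\pi\eps I+O(\eps^2),
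\qquad \int_{\R^2}|D^2w|^2\leq C\eps.
\end{equation}

Choose a smooth $\tilde\chi:\Sigma\to[0,1]$ that vanishes within distance $3\delta$ of $Z$, equals one beyond distance $4\delta$, and satisfies $|\nabla^j\tilde\chi|\leq C\delta^{-j}$ for $j=1,2$. Set
\[
\psi_N=\tilde\chi f\Bigl(z+\sum_iw(z,y_i)\Bigr).
\]
By \eqref{eq:disjoint}, at most one term of the sum is nonzero at each point of $\supp\tilde\chi$. In particular, $\psi_N\in C_c^{\infty}(M_N)$. Let $H_i$ be the pullback of $D^2w$ under $(z,y_i)$, and put $\Xi_N=(0,0,\tilde\chi f\sum_iH_i)$. Then
\[
J\psi_N=J(zf)+\Xi_N+o(1)\quad\text{in }L^2(\Sigma).
\]
Indeed, $|z|\leq4\delta$ on the support of $\nabla\tilde\chi$. So the terms containing derivatives of $\tilde\chi$ are $O(1/\delta)$ on a set of measure $O(N^2\delta^3)$, and $N^2\delta\to0$. All other error terms are bounded and supported in sets whose measure tends to zero.

By \eqref{eq:cost}, the fields $\Xi_N$ are bounded in $L^2$, and the measure of their supports tends to zero. The coefficients $F''(U_N,J\phi_N)$ are uniformly bounded and converge in $L^2$ to $F''(0,0)$. Therefore the cross terms tend to zero, and
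\[
\A_{U_N}''(\phi_N)[\psi_N,\psi_N]=\A_0''(0)[zf,zf]+\int_{\Sigma}F''(U_N,J\phi_N)[\Xi_N,\Xi_N]+o(1).
\]
On $\{\rho_i\leq R\}\cap\supp\tilde\chi$, we have $U_0+U_N+\D\phi_N=\one+\bar c_i+o(1)$ uniformly. By \eqref{eq:symbol}, the last integrand there equals
\[
-\theta(1-\theta)\tilde\chi^2f^2\,\frac{\lambda^{1-\theta}}{W}\bigl(w_{zz}+\lambda^{-1}w_{yy}\bigr)^2+o(1)|\Xi_N|^2.
\]
Using $\tilde\chi\leq1$, \eqref{eq:cost}, \eqref{eq:lln}, and $\pi p_0N\eps=1$, we conclude that
\[
\liminf_{N\to\infty}\A_{U_N}''(\phi_N)[\psi_N,\psi_N]
\geq\A_0''(0)[zf,zf]-4\theta(1-\theta)I\int_{\Sigma_0}f^2.
\]
The right side is positive by \eqref{eq:gain}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a large $N$ and put $M^{\pm}=M_N\cap\Sigma^{\pm}$. Define $x^{\pm}:M^{\pm}\to\R^{n+1}$ to be $x[h_N+\phi_N]$ on the band and $x_{\phi_N}$ for $|z|>1/8$. The two definitions agree on the overlap.

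By Lemma~\ref{lem:admissible} and \eqref{eq:exact}, the function $h_N+\phi_N$ is a $C^2$ weak solution of the Euler--Lagrange equation of $\int L(\D h)$ for $z\neq0$. Near a point $(0,\nu_0)\in M_N$, the same is true of $h_N+\phi_N+|z|\ip{a(\nu_0)}{\nu}$. For $|z|>1/8$, the function $\phi_N$ is a $C^2$ weak solution of the Euler--Lagrange equation of $F(0,\cdot)$. By (E2), all these functions are smooth. Hence $x^+$ and $x^-$ are smooth locally strongly convex affine maximal immersions. Near $(0,\nu_0)$, the maps $T_{a(\nu_0)}x^+$ and $T_{-a(\nu_0)}x^-$ together form one such immersion.

The function $a$ on $M_N\cap\Sigma_0$ is locally constant and takes finitely many values. Let $\Lambda\cong\mathbb{Z}^l$ be the subgroup of $\R^n$ generated by these values, with the discrete topology. Glue $M^+\times\Lambda$ to $M^-\times\Lambda$ by identifying $((0,\nu),b)$ in the first with $((0,\nu),b-2a(\nu))$ in the second. This gives a covering $\varpi:\widetilde M\to M_N$, possibly disconnected, on whose fibers $\Lambda$ acts simply transitively. The formula
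\[
x(p,b)=T_bx^{\pm}(p)
\]
defines a smooth locally strongly convex affine maximal immersion of $\widetilde M$.

For $\Psi\in C_c^{\infty}(\widetilde M)$, replacing $\phi_N$ locally by $\phi_N+t\Psi$ defines a compactly supported variation of $x$. Since shears preserve affine area, the second variation of $A$ is
\[
\mathcal{Q}(\Psi,\Psi)=\int_{\widetilde M}\bigl(F''(U_N,J\phi_N)\circ\varpi\bigr)[J\Psi,J\Psi].
\]
By a partition of unity on $M_N$, there is $\Psi_0\in C_c^{\infty}(\widetilde M)$ whose translates $\Psi_b$, $b\in\Lambda$, sum to $\psi_N\circ\varpi$. Only finitely many of the numbers $\mathcal{Q}(\Psi_0,\Psi_b)$ are nonzero, and their sum is $\A_{U_N}''(\phi_N)[\psi_N,\psi_N]$. Let $\Psi$ be the sum of the $\Psi_b$ over $b\in\{1,\ldots,j\}^l$. Then
\[
\mathcal{Q}(\Psi,\Psi)=j^l\,\A_{U_N}''(\phi_N)[\psi_N,\psi_N]+O(j^{l-1}).
\]
By Proposition~\ref{prop:second}, this is positive for large $j$. Hence $\mathcal{Q}$ is positive on the restriction of $\Psi$ to some component $M$ of $\widetilde M$. This proves the first assertion.

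The sets $M^{\pm}$ are connected, because one stays in $M_N$ when moving along a meridian toward the nearer pole. The set $M_N\cap\Sigma_0$ has more than half the measure of $\Sigma_0$, so it contains a pair $\pm\nu$. We have $a(-\nu)=-a(\nu)$ and $\ip{a(\nu)}{\nu}>0$. Crossing the equator downward at $\nu$ and upward at $-\nu$ shows that $M$ is invariant under the nonzero element $4a(\nu)\in\Lambda$. Thus $\Psi|_M$ has infinitely many translates in $M$ with pairwise disjoint supports, and $\mathcal{Q}$ is positive definite on their span.
\end{proof}

\section{Calabi's theorem and the affine Plateau problem}

Calabi's theorem \cite{Cal82} (see also \cite[Thm.~9]{Lof08}) states that a locally strongly convex affine maximal hypersurface has negative second variation for every nonzero compactly supported normal speed, provided that $n=2$ or that the hypersurface is a graph. Combining it with Theorem~\ref{thm:main}, we obtain the following.

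\begin{corollary}\label{cor:dimension}
Let $n\geq2$. The second variation of affine area is nonpositive at every locally strongly convex affine maximal immersion into $\R^{n+1}$ if and only if $n=2$.
\end{corollary}

\begin{remark}
For $n=2$, the integral in \eqref{eq:threshold} equals one. The least cost of the cutoff in Proposition~\ref{prop:second} then equals the gain in Lemma~\ref{lem:lens}, so the computation reaches its borderline exactly in Calabi's dimension.
\end{remark}

In the affine Plateau problem of Trudinger and Wang \cite[Sec.~1]{TW05}, one is given a compact connected locally strongly convex immersed hypersurface with boundary. One maximizes $A$ among its deformations through locally strongly convex hypersurfaces that have the same boundary and whose Gauss images lie in the original one.

\begin{corollary}\label{cor:plateau}
For every $n\geq3$, there is a compact connected affine maximal hypersurface, smooth and locally strongly convex up to its boundary, that is not a local maximizer in the $C^{\infty}$ topology for the affine Plateau problem with its own boundary data.
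\end{corollary}

\begin{proof}
Restrict the variation $x_t$ of Theorem~\ref{thm:main} to a compact connected smooth domain $M'\subseteq M$ whose interior contains the support. The Gauss map of $x$ is open. So, for small $t$, the Gauss image of $x_t|_{M'}$ lies in that of $x|_{M'}$. For small $t\neq0$, we have $A(x_t|_{M'})>A(x|_{M'})$.
\end{proof}

For graphs, maximality follows from the concavity of $(\det D^2v)^{\theta}$, and the generalized maximizer in the affine Plateau problem is unique in all dimensions \cite[Thm.~B]{TW05}. For surfaces, Calabi wrote the negative of the second variation as a sum of squares. As reported in \cite[Sec.~3]{SXX26}, Krauter showed that a reduction of this kind is impossible for $n\geq3$. That result rules out a method of proof but leaves the sign undecided. Sun, Xing, and Xu applied Calabi's method to extremal surfaces for the Calabi metric \cite[Thm.~1.1]{SXX26}. Under completeness assumptions, affine maximal hypersurfaces are paraboloids when $n=2$ \cite{TW00} and when $3\leq n\leq9$ \cite{OAI26}. The hypersurfaces constructed here are incomplete.

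Several ingredients of the proof have precedents in other settings. Shear monodromy around a set of codimension two, with a Hessian that varies logarithmically, is the focus-focus singularity of affine structures; see \cite{GW00} and \cite[Sec.~6.4]{KS06}. The appearance of a finite limiting energy from many exponentially thin holes goes back to the homogenization of perforated domains \cite{CM82}. The transfer of a test function to an abelian covering is the usual F{\o}lner argument, as in \cite{Bro81}.

\end{document}
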